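\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}

\title[The second-order projection method]{A short proof of convergence
and stability for the second-order projection method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boulton's theorems on the approximation of
discrete eigenvalues of self-adjoint operators by the second-order
projection method. We show that deleting the linear term of the
quadratic matrix polynomial does not change the number of its
eigenvalues in a small disc. The rate of convergence, the multiplicity
and the stability under perturbation all follow at once. Two examples
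show that the exponent in the rate and the tolerance we obtain for the
perturbation cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $M$ on an infinite-dimensional complex
Hilbert space $\CH$, and non-zero finite-dimensional trial spaces
$\CL_n\subset\dom M^2$ with orthogonal projections $\Pi_n$. Inside a gap
of the essential spectrum, the eigenvalues of $\Pi_nM|\CL_n$ may
accumulate at points that do not belong to $\spec M$. The second-order
projection method, which originates in the work of Davies \cite{da} and
was developed by Shargorodsky and Levitin \cite{sh,lesh}, uses instead
the eigenvalues of the matrix polynomial
\[
   P_n(z):=\Pi_n(z-M)^2|\CL_n .
\]
It does not pollute, since each such eigenvalue $z$ satisfies
$\dist(\operatorname{Re}z,\spec M)\leq|\operatorname{Im}z|$.

Boulton proved in \cite{bo1} that the method also converges to the
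discrete spectrum. In \cite{bo2} he obtained the following quantitative
statement: \emph{if the trial spaces capture the eigenvectors of a
discrete eigenvalue $\lambda$ with error $\delta(n)$, in the sense of
\eqref{hyp} below, then $P_n$ has an eigenvalue within
$O(\delta(n)^{1/2})$ of $\lambda$; and eigenvalues near $\lambda$ survive
small errors in the coefficients of $P_n$.} Our purpose is to give a
simpler proof of this statement.

\medskip

The argument of \cite{bo2} moves $\lambda$ away by a finite rank change
of $M$, and compares the inverses of the modified polynomial before and
after truncation. This bounds $\|P_n(z)^{-1}\|$ on a circle.
Subharmonicity then produces an eigenvalue, and stability is deduced from
properties of pseudospectra. Boulton and Strauss \cite{bs2} combine the
same finite rank change with a homotopy of trial spaces and a computation
of Jordan chains, and find that the total multiplicity near $\lambda$ is
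twice that of $\lambda$. Strauss \cite{st} combines it with a
linearisation and its spectral projections, and obtains a rate that is
linear in the gap between the eigenspace and the trial space. The
extensions in \cite{bs1} and \cite{bh} are proved by reduction to
\cite{bo2} and \cite{bs2} respectively.

We leave both $M$ and $\CL_n$ unchanged. With $T=M-\lambda$, write
\[
   P_n(\lambda+\zeta)=(C+\zeta^2)-2\zeta B,\qquad
   B=\Pi_nT|\CL_n,\quad C=\Pi_nT^2|\CL_n .
\]
The matrix $C$ is Hermitian, so the zeros of $\det(C+\zeta^2)$ are
located by the min-max principle. The key observation is that, because
$\lambda$ is isolated, $B$ is dominated by $C$ in the sense of forms,
uniformly in the trial space; see \eqref{key}. The term $2\zeta B$ can
therefore be switched off without any eigenvalue crossing a suitable
circle around $\lambda$.

Several ingredients have precedents. The quantity $\|Tv\|/\|v\|$ on a
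trial space is the basis of the method of Davies and Plum \cite{dp}.
Veseli\'c \cite{ve} locates the eigenvalues of damped systems by treating
the linear term as a perturbation. Counting the eigenvalues of a matrix
polynomial by isolating a dominant part is the principle behind the
matrix versions of the theorems of Rouch\'e and Pellet \cite{bns,me}.
None of the results of these papers is needed below. We use only the
spectral theorem, the min-max principle for Hermitian matrices and the
argument principle.

\medskip

Section~2 states the two theorems, and Section~3 tests them on two
examples. They are proved in Section~5 from a single lemma, which
occupies Section~4. In Section~6 we read off the linear rate of
\cite{st} from the same lemma.

\section{Rate of convergence and stability: statements}

Fix an isolated eigenvalue $\lambda$ of $M$, with eigenspace $\CE$ of
finite dimension $d$, and put
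\[
   T:=M-\lambda,\qquad \mu:=\dist(\lambda,\spec M\setminus\{\lambda\})>0 .
\]
Inner products are linear in the first argument, and matrices carry the
operator norm. The eigenvalues of a matrix polynomial $P$ are the zeros
of $\det P(z)$. They form the set $\spec P$, and we always count them
with multiplicity.

Our hypothesis is that of \cite{bo2}: there are numbers $\delta(n)>0$,
with $\delta(n)\to0$, such that
\begin{equation}\label{hyp}
   \|\Pi_nM^k\Pi_n\psi-\lambda^k\psi\|\leq\delta(n)
   \qquad(k=0,1,2;\ \psi\in\CE,\ \|\psi\|=1).
\end{equation}
As $d<\infty$, such numbers exist whenever the left side tends to zero
for each $k$ and $\psi$ separately. We abbreviate
\[
   r_n:=2(1+|\lambda|)\,\delta(n)^{1/2}.
\]

\begin{theorem}\label{t1}
Assume \eqref{hyp}. If $\delta(n)\leq1/2$ and $r_n\leq\mu/4$, then $P_n$
has exactly $2d$ eigenvalues in $\{|z-\lambda|<r_n\}$ and none in
$\{r_n\leq|z-\lambda|\leq\mu/4\}$. In particular, there are
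$z_n\in\spec P_n$ and a constant $b>0$ such that
\[
   |z_n-\lambda|<b\,\delta(n)^{1/2}\qquad\text{for all }n.
\]
\end{theorem}

The last assertion is the first theorem of \cite{bo2}. The second theorem
of that paper allows errors in the coefficients of $P_n$, measured by a
size $\varepsilon$ and two weights $w_0,w_1$.

\begin{theorem}\label{t2}
Assume \eqref{hyp}. Let $0<\rho<\mu/4$, and let
$\varepsilon,w_0,w_1\geq0$ satisfy
\[
   q:=\varepsilon\,[w_0+w_1(\mu/4+|\lambda|)]<\rho^2 .
\]
Choose $N$ so that $\delta(n)\leq1/2$ and $\frac34r_n^2+q<\rho^2$ for all
$n>N$. Let $n>N$, and let $Q_n(z)=F_nz-G_n$, where $F_n,G_n$ are any
operators on $\CL_n$ with $\|F_n\|\leq w_1\varepsilon$ and
$\|G_n\|\leq w_0\varepsilon$. Then each of $P_n$ and $P_n+Q_n$ has
exactly $2d$ eigenvalues in $\{|z-\lambda|<\rho\}$ and none in
$\{\rho\leq|z-\lambda|\leq\mu/4\}$.
\end{theorem}

In this notation the tolerance required in \cite{bo2} is
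\[
   q<\frac{\rho^2\mu^2}{2(2\rho^2+3\mu^2)},
\]
which forces $q<\rho^2/6$. In that range it suffices to choose $N$ so
that $\delta(n)\leq1/2$ and $r_n\leq\rho$ for $n>N$. This choice does not
involve $\varepsilon$, $w_0$ or $w_1$, so Theorem~\ref{t2} contains the
result of \cite{bo2} with its uniformity.

\section{Rate of convergence and stability: examples}

\subsection{The exponent}\label{ss1}
Whether the exponent $1/2$ can be raised under \eqref{hyp} alone was left
open in \cite{bo2}. It cannot, as we see by using trial spaces of the
kind considered in the examples of \cite{bs2}.

Let $M\phi_j=j\phi_j$ for an orthonormal basis $\{\phi_j\}_{j\geq0}$, and
let $\lambda=0$. For $n\geq2$ put
\[
   u_n=(1-n^{-4})^{1/2}\phi_0+n^{-2}\phi_n,\qquad
   \CL_n=\operatorname{span}\{u_n,\phi_1,\dots,\phi_{n-1}\}.
\]
Then $\|\Pi_n\phi_0-\phi_0\|=n^{-2}$ and
$\|\Pi_nM^k\Pi_n\phi_0\|\leq n^{k-4}$ for $k=1,2$. Hence \eqref{hyp}
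holds with $\delta(n)=n^{-2}$. In the displayed basis $P_n(z)$ is
diagonal, with entries
\[
   z^2-2n^{-3}z+n^{-2},\quad (z-1)^2,\ \dots,\ (z-n+1)^2 .
\]
The roots of the first entry are complex conjugates with product
$n^{-2}$. Therefore $\dist(\lambda,\spec P_n)=1/n=\delta(n)^{1/2}$.

\subsection{The tolerance}
Let $M$ be arbitrary and suppose that $\CE\subset\CL_n$. Take $w_0=1$,
$w_1=0$, $\varepsilon=\rho^2$ and $Q_n(z)=-\rho^2I$. Then
$P_n(\lambda+\rho)+Q_n(\lambda+\rho)$ vanishes on $\CE$, so $P_n+Q_n$ has
an eigenvalue on $\{|z-\lambda|=\rho\}$. Thus Theorem~\ref{t2} fails for
$q=\rho^2$.

\section{Deleting the linear term, a counting lemma}

In this section $\CL$ is any finite-dimensional subspace of $\dom M$.
Define Hermitian operators $B$ and $C$ on $\CL$ by
\[
   \langle Bv,w\rangle=\langle Tv,w\rangle,\qquad
   \langle Cv,w\rangle=\langle Tv,Tw\rangle\qquad(v,w\in\CL),
\]
and set $P(\lambda+\zeta):=C+\zeta^2-2\zeta B$. For $\CL=\CL_n$ this is
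$P_n(\lambda+\zeta)$.

\begin{lemma}\label{count}
Suppose that $\|Tv\|\leq\eta\|v\|$ on some $d$-dimensional subspace of
$\CL$. Let $0<r\leq\mu/4$, and let $Q$ be a matrix polynomial on $\CL$
with $\|Q(z)\|\leq q$ for $|z-\lambda|=r$. If
\begin{equation}\label{small}
   \tfrac32\eta^2+q<r^2,
\end{equation}
then $P+Q$ has no eigenvalue on the circle $|z-\lambda|=r$ and exactly
$2d$ inside it.
\end{lemma}

\begin{proof}
For $w\in\dom M$, let $w^\perp$ be the component of $w$ orthogonal to
$\CE$. The spectral theorem gives $\mu\|w^\perp\|\leq\|Tw\|$. Since the
range of $T$ is orthogonal to $\CE$,
\begin{equation}\label{key}
   |\langle Bv,w\rangle|=|\langle Tv,w^\perp\rangle|
   \leq\mu^{-1}\|Tv\|\,\|Tw\|\qquad(v,w\in\CL).
\end{equation}

Let $0\leq c_1\leq c_2\leq\cdots$ be the eigenvalues of $C$, with
orthonormal eigenvectors $e_j$. Every subspace of $\CL$ of dimension
$d+1$ contains a unit vector $w=w^\perp$, and for it $\|Tw\|\geq\mu$. So,
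by the min-max principle,
\[
   c_j\leq\eta^2<r^2\quad(j\leq d),\qquad
   c_j\geq\mu^2\geq16r^2\quad(j>d).
\]
Hence $\det(C+\zeta^2)=\prod_j(c_j+\zeta^2)$ has exactly $2d$ zeros in
$|\zeta|<r$. Moreover, for $|\zeta|=r$ and every $j$,
\begin{equation}\label{diag}
   |c_j+\zeta^2|\geq|c_j-r^2|>\tfrac12c_j+q .
\end{equation}
For $j\leq d$ this follows from \eqref{small}, and for $j>d$ from
$r^2+q<2r^2<\frac12c_j$.

Fix $|\zeta|=r$ and $0\neq v=\sum v_je_j$, and put
\[
   w:=\sum_j\frac{c_j+\zeta^2}{|c_j+\zeta^2|}\,v_je_j .
\]
Only the phases of the coordinates have changed, so $\|w\|=\|v\|$ and
$\|Tw\|^2=\sum c_j|v_j|^2=\|Tv\|^2$. By \eqref{diag}, and then by
\eqref{key} and $2r/\mu\leq1/2$,
\begin{align*}
   \langle(C+\zeta^2)v,w\rangle&=\sum_j|c_j+\zeta^2|\,|v_j|^2
   >\tfrac12\|Tv\|^2+q\|v\|^2\\
   &\geq\big|\langle(Q(\lambda+\zeta)-2\zeta B)v,w\rangle\big| .
\end{align*}
Consequently the polynomial
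\[
   f_t(\zeta):=\det\big[C+\zeta^2+t\,(Q(\lambda+\zeta)-2\zeta B)\big]
\]
does not vanish for $|\zeta|=r$ and $0\leq t\leq1$. By the argument
principle, the number of its zeros in $|\zeta|<r$ is continuous in $t$,
hence constant. It equals $2d$ at $t=0$, and
$f_1(\zeta)=\det(P+Q)(\lambda+\zeta)$.
\end{proof}

\section{Proof of Theorems~\ref{t1} and \ref{t2}}

We start, as in \cite{bo2}, by testing $P_n(\lambda)$ on a projected
eigenvector. Let $\delta(n)\leq1/2$, let $\psi\in\CE$ be a unit vector,
and put $v=\Pi_n\psi$. By \eqref{hyp}, $\|v\|\geq1/2$, so $\Pi_n\CE$ has
dimension $d$. Writing $y_k=\Pi_nM^k\Pi_n\psi-\lambda^k\psi$, we have
$\Pi_nT^2v=y_2-2\lambda y_1+\lambda^2y_0$. Therefore
\[
   \|Tv\|^2=\langle\Pi_nT^2v,v\rangle
   \leq(1+|\lambda|)^2\delta(n)\|v\|\leq\tfrac12r_n^2\|v\|^2 .
\]
We may thus take $\CL=\CL_n$ and $\eta^2=\frac12r_n^2$ in
Lemma~\ref{count}, and \eqref{small} becomes $\frac34r_n^2+q<r^2$.

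\subsection{Proof of Theorem~\ref{t1}}
Apply the lemma with $Q=0$, $q=0$ and each $r\in[r_n,\mu/4]$. This proves
the first assertion, and gives $z_n\in\spec P_n$ with
$|z_n-\lambda|<2(1+|\lambda|)\delta(n)^{1/2}$ for all but finitely many
$n$. For the remaining $n$, choose any $z_n\in\spec P_n$ and enlarge the
constant. \qed

\subsection{Proof of Theorem~\ref{t2}}
On $\{|z-\lambda|\leq\mu/4\}$ we have $\|Q_n(z)\|\leq q$. Apply the lemma
with each $r\in[\rho,\mu/4]$, first with $Q=Q_n$ and then with $Q=0$.
\qed

\section{The linear rate}

The square root in Theorem~\ref{t1} enters only when \eqref{hyp} is
converted into a bound for $\eta$. To see this, give $\dom M$ the graph
norm $(\|v\|^2+\|Tv\|^2)^{1/2}$, and let $R$ be the corresponding
orthogonal projection onto a finite-dimensional subspace
$\CL\subset\dom M$. Suppose that every unit vector $\psi\in\CE$ lies
within graph distance $\theta$ of $\CL$, where
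$0<\theta\leq\min\{1/2,\mu/12\}$. Then $\|R\psi\|\geq1/2$ and
$\|TR\psi\|=\|T(R\psi-\psi)\|\leq\theta$. Lemma~\ref{count} applies to
the subspace $R\CE$ with $\eta=2\theta$, $r=3\theta$ and $Q=0$. It shows
that \emph{$P$ has exactly $2d$ eigenvalues in
$\{|z-\lambda|<3\theta\}$.}

If $M$ is bounded, \eqref{hyp} allows $\theta=(1+\|T\|)\delta(n)$ for
large $n$, so that $|z_n-\lambda|=O(\delta(n))$. This rate was suggested
by the numerical experiments in \cite{bo2}. It was proved by Strauss
\cite{st}, whose results also cover normal operators and the convergence
of eigenspaces, which we do not treat. There is no conflict with
Section~\ref{ss1}: there $M$ is unbounded, and the graph distance from
$\phi_0$ to $\CL_n$ is $1/n=\delta(n)^{1/2}$.

\end{document}
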